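# A short proof of the Huynh–Joret–Wood theorem on subgraph densities in a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh, Joret and Wood proved that if a graph $H$ embeds in a surface $\Sigma$, then the maximum number of copies of $H$ in an $n$-vertex graph embeddable in $\Sigma$ is $\Theta(n^{f(H)})$, where $f(H)$ is the flap-number of $H$. We give a short elementary proof with explicit constants. The new step is that, in any acyclic orientation of $H$, at most $f(H)$ vertices suffice to meet every flap that no arc enters. Once the images of these vertices are fixed, a sunflower argument leaves only boundedly many copies.

## 1. Introduction

Graphs are finite and simple, and $H$ is a graph with $h\ge1$ vertices. Let $C(H,\Sigma,n)$ be the maximum number of subgraphs isomorphic to $H$ in an $n$-vertex graph that embeds in the surface $\Sigma$.

We recall the definitions from [8]. A *separation* of $H$ is a pair $(H_1,H_2)$ of edge-disjoint subgraphs with union $H$, each having a vertex that is not in the other. Its *order* is the size of $X=V(H_1)\cap V(H_2)$. The graphs $H_1^+$ and $H_1^-$ are obtained from $H_1$ by adding and deleting, respectively, all edges inside $X$.

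A *flap* is a separation $(H_1,H_2)$ of order at most 2 with $H_1^+$ planar. Its *interior* is $V(H_1)\setminus X$. Flaps $(H_1,H_2)$ and $(J_1,J_2)$ are *independent* if their interiors are disjoint and $E(H_1^-)\cap E(J_1^-)=\emptyset$. The *flap-number* $f(H)$ is the maximum number of pairwise independent flaps, except that $f(H)=1$ if $H$ is planar and has no separation of order at most 2.

**Theorem.** *If $H$ embeds in a surface $\Sigma$ of Euler genus $g$, then for all $n\ge h$,*
$$\lfloor n/h\rfloor^{f(H)}\;\le\; C(H,\Sigma,n)\;\le\;(h!)^3\,(2g+6)^h\,n^{f(H)}.$$
*In particular, $C(H,\Sigma,n)=\Theta(n^{f(H)})$.*

### Previous work

In the plane, Wormald [12] and Eppstein [5] proved the linear bound for 3-connected $H$, and Győri, Paulos, Salia, Tompkins and Zamora [7] settled the case of trees.

The general estimate $\Theta(n^{f(H)})$ is the main theorem of Huynh, Joret and Wood [8]. Their proof uses Eppstein's theorem and a variant of SPQR trees. It removes flaps one at a time, and a long case analysis controls the artificial edges that this creates. Huynh and Wood [9] gave a short proof for forests $H$.

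Liu [10] determined the exponent for every hereditary class of bounded expansion: it is the largest size of an independent collection of separations that can be duplicated arbitrarily often within the class. This gives a second route to the result, through a much more general theorem on homomorphisms into labelled graphs with sparse shallow minors. These are the only two routes to the full theorem that I know of.

### What is new

The contribution is the proof of the upper bound, and its new ingredient is Lemma 2. One argument covers every $H$, whatever its connectivity and whether or not it is planar. It needs no decomposition tree, no induction on flaps and no shallow-minor estimates. The Wormald–Eppstein theorem is a consequence rather than an input. We do not recover Liu's result for general classes.

Apart from Euler's formula, the only result we quote is the classical additivity of Euler genus. The appendix proves the one consequence of it that we need, so even this citation can be avoided.

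Several ideas are borrowed. The lower bound is the construction of [8]. Sunflowers are played against $K_{3,t}$-minors in [5, 8, 9], and the proof for forests in [9] also begins by fixing the images of a hitting set. Counting through acyclic orientations of small out-degree is standard in algorithms [2, 3]. The uncrossing in Lemma 2 is a vertex version of the familiar uncrossing of isolating cuts; compare [4].

## 2. Flaps as vertex sets

For $A\subseteq V(H)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. Let $A^+$ be the graph obtained from $H[N[A]]$ by making $N(A)$ a clique. By a *component* of $A$ we mean the vertex set of a component of $H[A]$.

A *piece* is a nonempty set $A\subseteq V(H)$ such that

- $H[A]$ is connected,
- $|N(A)|\le2$, and
- $A^+$ is planar.

We allow $N[A]=V(H)$. Sets $A$ and $B$ are *independent* if they are disjoint and no edge joins them, that is, if $A\cap N[B]=\emptyset$. The first lemma only translates the definition of $f(H)$.

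**Lemma 1.** *The maximum number of pairwise independent pieces is $f(H)$.*

*Proof.* For a flap $(H_1,H_2)$, the edges of $H_1^-$ are exactly the edges of $H$ with an end in the interior. So two flaps are independent if and only if their interiors are. Every component of the interior of a flap is a piece.

Conversely, a piece $A$ with $N[A]\ne V(H)$ is the interior of a flap with $H_1=H[N[A]]$. This applies to every member of a family of two or more independent pieces. The lemma follows if $H$ has a flap, since both maxima are then at least 1.

Suppose that $H$ has no flap, so every piece $A$ has $N[A]=V(H)$. If $H$ is non-planar, then there is no piece, and $f(H)=0$.

If $H$ is planar, then a component of $H$ is a piece, so the maximum in the lemma is 1. A separation of order at most 1 would be a flap, so there is none. In a separation $(H_1,H_2)$ of order 2, the two common vertices would therefore be joined by a path in $H_2$. Then $H_1^+$ would be a minor of $H$, again giving a flap. So $H$ has no separation of order at most 2, and $f(H)=1$. ∎

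## 3. The key lemma

Given an orientation of $H$, call a piece $A$ *outward* if every edge between $A$ and $N(A)$ is directed away from $A$. A *source* is a vertex of in-degree 0.

**Lemma 2.** *For every acyclic orientation of $H$, some set $S$ of at most $f(H)$ vertices meets every outward piece.*

*Proof.* Let $A$ be an outward piece. By acyclicity $H[A]$ has a source, and this is a source of $H$ because no arc enters $A$. On the other hand, $N(A)$ contains no source of $H$.

Thus the set of all sources meets every outward piece. Let $S$ be a minimal set of sources that does so. By minimality, each $s\in S$ lies in an outward piece $A$ that contains no other vertex of $S$. As $N(A)$ contains no source,
$$s\in A\qquad\text{and}\qquad N[A]\cap S=\{s\}.\tag{1}$$

Now forget the orientation. For each $s\in S$, let $A_s$ be a smallest piece satisfying (1), outward or not. By Lemma 1, it suffices to show that these pieces are pairwise independent.

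Suppose that $A=A_a$ and $B=A_b$ are not independent, where $a\ne b$. By (1), $a\notin N[B]$ and $b\notin N[A]$. Let $A'$ be the component of $A\setminus N[B]$ containing $a$, and let $B'$ be the component of $B\setminus N[A]$ containing $b$. Then $A'\subsetneq A$ and $B'\subsetneq B$.

A vertex of $N(A')$ is not in $B$. If it lies outside $A$, then it is in $N(A)$. If it lies in $A$, then it is in $N(B)$, because $A'$ is a component of $A\setminus N[B]$. Together with the symmetric statement for $B'$, this gives
$$\begin{aligned}
N(A')&\subseteq (N(A)\setminus B)\cup(N(B)\cap A),\\
N(B')&\subseteq (N(B)\setminus A)\cup(N(A)\cap B).
\end{aligned}\tag{2}$$
Hence
$$|N(A')|+|N(B')|\le|N(A)|+|N(B)|\le4.$$
By symmetry, assume that $|N(A')|\le2$.

We check that $(A')^+$ is a minor of the planar graph $A^+$. Since $N[A']\subseteq N[A]$, it is enough to show that if $N(A')$ has two vertices, then they are joined by a path in $A^+-A'$. As $N(A)$ is a clique in $A^+$, it is enough to join each $w\in N(A')\setminus N(A)$ to $N(A)$ in $A^+-A'$.

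By (2), such a vertex $w$ lies in $N(B)\cap A$. Follow a path from $w$ through $B$ to $b\notin A$, and stop at its first vertex outside $A$. This path ends in $N(A)$, and it avoids $A'$ because it lies in $N[B]$.

So $A'$ is a piece. It satisfies (1) for $s=a$ and is smaller than $A_a$, a contradiction. ∎

## 4. The upper bound

Let $G$ be an $n$-vertex graph embedded in $\Sigma$, and put $t=2g+6$. We use two standard facts.

**Euler's formula.** A graph in $\Sigma$ with $m\ge3$ vertices has at most $3(m+g-2)$ edges, and at most $2(m+g-2)$ edges if it is bipartite. Hence every nonempty subgraph of $G$ has a vertex of degree less than $t$, and $G$ has no $K_{3,t}$-minor.

**Additivity** [1, 11]. If two edge-disjoint graphs share at most two vertices, then the Euler genus of their union is at least the sum of their Euler genera.

An *image* of $H$ is an injection $\phi:V(H)\to V(G)$ that maps edges to edges. There are at least as many images as copies of $H$.

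**Lemma 3.** *Let $A\subseteq V(H)$ be nonempty with $H[A]$ connected. Suppose that images $\phi_1,\dots,\phi_t$ agree on $N(A)$ and that the sets $\phi_i(A)$ are pairwise disjoint. Then $A$ is a piece.*

*Proof.* Put $X=\phi_1(N(A))$. Contracting each $\phi_i(A)$ to a vertex gives a $K_{|X|,t}$-minor of $G$, so $|X|\le2$.

Let $F$ be $H[N[A]]$ with any edge inside $N(A)$ deleted, and let $F_i=\phi_i(F)$. The graphs $F_i$ are edge-disjoint and pairwise meet only in $X$. Each union $F_{2j-1}\cup F_{2j}$ has an $A^+$-minor, since when $|X|=2$ a path in $F_{2j}$ supplies the missing edge. If $A^+$ were non-planar, additivity applied to these $t/2$ unions would give $g\ge t/2$, which is false. ∎

*Proof of the upper bound.* Repeatedly delete from $G$ a vertex of degree less than $t$, directing its remaining edges away from it. This orients $G$ acyclically with all out-degrees less than $t$.

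Each image pulls this orientation back to an acyclic orientation of $H$, and $H$ has at most $h!$ acyclic orientations. Fix one of them. Let $\Phi$ be the set of images that induce it, and let $S$ be given by Lemma 2.

**Claim.** *Let $P\subseteq V(H)\setminus S$ and $p=|P|$. If the members of $\Psi\subseteq\Phi$ all agree outside $P$, then $|\Psi|\le t^p(p!)^2$.*

We use induction on $p$, as in the proof of the Erdős–Rado sunflower lemma [6]. The case $p=0$ is trivial. For $p\ge1$, take a maximal family $\phi_1,\dots,\phi_r\in\Psi$ for which the sets $\phi_i(P)$ are pairwise disjoint.

Suppose that $r\ge t$, and let $A$ be a component of $P$. The $\phi_i$ agree on $N(A)$, so $A$ is a piece by Lemma 3. If an arc went from $x\in N(A)$ to $y\in A$, then $\phi_1(x)$ would have the $t$ distinct out-neighbours $\phi_1(y),\dots,\phi_t(y)$, which is impossible. So $A$ is an outward piece disjoint from $S$, a contradiction.

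Hence $r<t$, and $U=\bigcup_i\phi_i(P)$ has fewer than $tp$ vertices. By maximality, every $\phi\in\Psi$ has $\phi(v)=u$ for some $(v,u)\in P\times U$. For a fixed pair $(v,u)$, these images agree outside $P\setminus\{v\}$. By induction,
$$|\Psi|\le tp^2\cdot t^{p-1}\big((p-1)!\big)^2=t^p(p!)^2,$$
which proves the claim.

There are at most $n^{|S|}\le n^{f(H)}$ maps from $S$ to $V(G)$. By the claim with $P=V(H)\setminus S$, each extends to at most $t^h(h!)^2$ members of $\Phi$. Summing over the orientations of $H$ gives at most $(h!)^3t^hn^{f(H)}$ images. ∎

## 5. The lower bound

Let $k=f(H)$ and $q=\lfloor n/h\rfloor$. By Lemma 1 there are pairwise independent pieces $A_1,\dots,A_k$. No $N(A_i)$ meets any $A_j$.

Delete all the $A_i$ from $H$ and make each $N(A_i)$ a clique. The resulting graph $H'$ is a minor of $H$, since an edge added inside $N(A_i)$ is obtained by contracting a path through $A_i$. So $H'$ embeds in $\Sigma$.

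For each $i$, glue $q$ copies of the planar graph $A_i^+$ to $H'$ along the clique $N(A_i)$. This clique is an edge, a vertex or empty. Each copy can therefore be drawn in a small disc beside that edge, at that vertex, or inside a face.

The resulting graph embeds in $\Sigma$ and has at most $qh\le n$ vertices. Add isolated vertices until it has exactly $n$. Choosing one copy of each $A_i$ gives $q^k$ distinct copies of $H$. This completes the proof of the theorem. ∎

## Appendix. Lemma 3 without additivity

This appendix is optional. We keep the notation of Lemma 3, where $|X|\le2$ is already known, and deduce from Euler's formula that $A^+$ is planar.

Thicken an embedded graph to a ribbon graph $R$, with a disc for each vertex and a band for each edge. Call its boundary circles *faces*. Put $\chi(R)=v-e+b$, where $v$, $e$ and $b$ count vertices, edges and faces. If $R$ is connected, then capping its faces with discs gives a closed surface of Euler characteristic $\chi(R)$. So $\chi(R)\le2$, with equality only for the sphere.

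If $R$ lies in $\Sigma$ and has $c$ components, then
$$\chi(R)\ge2c-g.\tag{3}$$
Indeed, suppose that its complement has $m$ regions. A region with $j$ boundary circles has Euler characteristic at most $2-j$, so $2-g\le v-e+2m-b$. Also $b\ge c+m-1$, because $\Sigma$ is connected. These two inequalities give (3).

Now let $R=F_1\cup\dots\cup F_t$. If $X=\emptyset$, then $\sum_i\chi(F_i)\ge2t-g>t$. So some $F_i\cong A^+$ has $\chi(F_i)=2$ and is planar.

Otherwise $R$ is connected. Around each vertex of $X$, the edges fall into maximal runs of consecutive edges from a single $F_i$. Let $r_i\ge|X|$ be the total number of runs from $F_i$. Call a corner between two consecutive runs *mixed*. There are $\sum_i r_i$ mixed corners. A face that passes through one must pass through at least two, since it returns to the $F_i$ in which it started. So at most $\sum_i r_i/2$ faces have a mixed corner.

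Form a connected ribbon graph $R_i$ from $F_i$ by replacing $X$ with $r_i$ new vertices, one for each run, keeping the order of the edges within each run. Each new vertex has one new corner, between the last and first edges of its run. Let $b_i\ge1$ be the number of faces of $R_i$ through a new corner. The other faces of $R_1,\dots,R_t$ are exactly the faces of $R$ with no mixed corner. Therefore
$$2-g\;\le\;\chi(R)\;\le\;|X|+\sum_{i=1}^t\Big(\chi(R_i)-b_i-\frac{r_i}{2}\Big).$$

The sum is at least $-g$, its terms are multiples of $1/2$, and $t>2g$. So some term is nonnegative, which forces $\chi(R_i)=2$, $b_i=1$ and $r_i\le2$. Thus $R_i$ is a plane graph with its new vertices on a common face.

If $r_i=1$, then $R_i\cong A^+$. If $r_i=2$, join the two new vertices by an edge in that face. This gives $A^+$ when $|X|=2$, and contracting the new edge gives $A^+$ when $|X|=1$. In every case $A^+$ is planar. ∎
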